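\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{claim}{Claim}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}
\def\A{\mathrm{A}}
\def\D{\mathrm{D}}
\def\add{\operatorname{\mathsf{add}}}
\def\cm{\operatorname{\mathsf{CM}}}
\def\cmp{\operatorname{\mathsf{CM}}_{+}}
\def\cmz{\operatorname{\mathsf{CM}}_{0}}
\def\lcm{\operatorname{\underline{\mathsf{CM}}}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\rad{\operatorname{rad}}
\def\rk{\operatorname{rank}}
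\def\sing{\operatorname{Sing}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\cc{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\syz{\Omega}

\begin{document}
\title[Rings of finite CM$_+$-representation type]{Cohen--Macaulay local rings of finite CM$_+$-representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13H10, 16G60, 16G70}
\keywords{Auslander--Reiten quiver, Cohen--Macaulay ring, maximal Cohen--Macaulay module, non-isolated singularity, punctured spectrum, representation type}
\begin{abstract}
A Cohen--Macaulay local ring has finite $\cmp$-representation type when all but finitely many of its indecomposable maximal Cohen--Macaulay modules are locally free on the punctured spectrum.
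We prove that a complete ring of this type whose singularity is not isolated has countable and bounded $\cm$-representation type (in dimension one we assume that the ring contains a field).
Kobayashi, Lyle and Takahashi conjectured countability for Gorenstein rings; our theorem needs no Gorenstein hypothesis.
We also list the rings in question in dimension one, and in dimension two over an algebraically closed field of characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of Cohen--Macaulay representation theory is to understand the Cohen--Macaulay local rings with few indecomposable maximal Cohen--Macaulay modules.
If there are only finitely many, then the singularity is isolated, by Auslander \cite{Au1} and Huneke and Leuschke \cite{HL}.
The simplest non-isolated singularities therefore have countable $\cm$-representation type.
Among hypersurfaces over an uncountable algebraically closed field of characteristic not two, Buchweitz, Greuel and Schreyer \cite{BGS} showed that these are the singularities $(\A_\infty)$ and $(\D_\infty)$.

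Araya, Iima and Takahashi \cite{AIT} observed that these hypersurfaces have {\em finite $\cmp$-representation type}: only finitely many of their indecomposable maximal Cohen--Macaulay modules fail to be locally free on the punctured spectrum.
On its face, this condition puts no restriction on the modules that are locally free there.
Kobayashi, Lyle and Takahashi \cite[Conjecture 1.1]{KLT} expected that it controls them nevertheless.

\begin{conj}[Kobayashi--Lyle--Takahashi]\label{conj}
For a complete Gorenstein local ring whose singularity is not isolated, finite $\cmp$-representation type is equivalent to countable $\cm$-representation type.
\end{conj}

They classified the Gorenstein rings of finite $\cmp$-representation type in dimension one, and obtained restrictions in higher dimension.
They asked whether a Gorenstein ring of this type is a hypersurface, and whether the category $\cm(R)$ over any ring $R$ of this type has dimension at most one in the sense of \cite{DT}; see \cite[Questions 3.6 and 3.8]{KLT}.
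They also recorded the question of Dao that motivated their work, namely whether there are any examples besides $(\A_\infty)$ and $(\D_\infty)$.

Our main result proves the forward implication of Conjecture \ref{conj} for all Cohen--Macaulay rings, Gorenstein or not, and answers the two questions for complete non-isolated singularities.

\begin{thm}[Theorems \ref{main} and \ref{one}]\label{A}
Let $R$ be a complete Cohen--Macaulay local ring of dimension $d$ whose singularity is not isolated.
If $d=1$, assume that $R$ contains a field.
Suppose that $R$ has finite $\cmp$-representation type.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ has countable and bounded $\cm$-representation type.
When $d\ge2$, all but finitely many indecomposable maximal Cohen--Macaulay modules are extensions of one indecomposable module in $\cmp(R)$ by another.
\item
One has $\dim\cm(R)\le1$.
\item
The singular locus of $R$ is irreducible.
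\item
If $R$ is Gorenstein, then it is a hypersurface.
\end{enumerate}
\end{thm}

For $d\ge2$ the residue field is arbitrary, and mixed characteristic is allowed.
In low dimension we can name the rings.

\begin{thm}[Theorems \ref{one} and \ref{two}]\label{B}
Let $R$ be a complete Cohen--Macaulay local ring with coefficient field $k$ whose singularity is not isolated.
\begin{enumerate}[\rm(1)]
\item
If $\dim R=1$, then $R$ has finite $\cmp$-representation type if and only if it is isomorphic to
$$
k[\![x,y]\!]/(x^2),\qquad k[\![x,y]\!]/(x^2y)\qquad\text{or}\qquad k[\![x,y,z]\!]/(x^2,xz,yz).
$$
\item
If $\dim R=2$ and $k$ is algebraically closed of characteristic zero, then $R$ has finite $\cmp$-representation type if and only if $R\cong(k[\![x,y,z]\!]/(xy))^\Pi$ for a finite group $\Pi$ of $k$-automorphisms that acts faithfully on the quotient $k[\![z]\!]$.
\end{enumerate}
\end{thm}

Thus Dao's question has an affirmative answer, with infinitely many examples.
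The list in (1) is the one found by Leuschke and Wiegand \cite{LW1} for bounded but infinite $\cm$-representation type.
Schreyer \cite{Sc} asked whether every non-isolated surface singularity of countable $\cm$-representation type is a finite quotient of $(\A_\infty)$ or $(\D_\infty)$, and Burban and Drozd \cite{BD} found counterexamples.
By (2), his expectation is correct for finite $\cmp$-representation type.
Their examples also show that the converse of Theorem \ref{A}(1) fails for non-Gorenstein rings (Example \ref{ex}).
We do not treat the backward implication of Conjecture \ref{conj}, and we do not decide whether non-Gorenstein examples exist in dimension at least three.

The paper is organized as follows.
Section \ref{pre} collects the Auslander--Reiten theory that we use.
In Section \ref{deep} we study extensions between modules in $\cmp(R)$ that are highly divisible by a parameter $t$ of the singular locus.
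Such multiples already appear in \cite{HL}.
We call their middle terms {\em strings}.
In Section \ref{ar} we compute the Auslander--Reiten sequences of strings, and reduce Theorem \ref{A} to a statement about the components containing the strings and $R$.
That reduction is modelled on Auslander's proof of the first Brauer--Thrall theorem.

Section \ref{comp} contains the heart of the proof.
The difficulty is that the component of $R$ could have further infinite parts, invisible from $\cmp(R)$.
Over a non-Gorenstein ring we exclude them by a rank inequality along the Auslander--Reiten orbit leading from $R$ to the canonical module; it uses that both ends of this orbit have rank one.
The tools here are subadditive functions, as in \cite{HPR,We}, and the recursion for radical layers of \cite{IT,Iy}.
Section \ref{low} deals with dimensions one and two.

\section{Preliminaries}\label{pre}

In this section we fix notation and prove two lemmas on Auslander--Reiten quivers.

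\begin{conv}
Throughout, $(R,\m,k)$ is a complete Cohen--Macaulay local ring of dimension $d\ge1$ with canonical module $\omega$.
Modules are finitely generated, and isomorphic modules are often identified.
We put $M^*=\Hom(M,R)$ and $M^\dagger=\Hom(M,\omega)$.
For $\xi\in\Ext^1(X,Y)$ we write $E(\xi)$ for the middle term, $\beta\xi$ for the pushout along a map $\beta$, and $\xi\alpha$ for the pullback along a map $\alpha$.
\end{conv}

\begin{dfn}
\begin{enumerate}[(1)]
\item
We denote by $\cm(R)$ the category of maximal Cohen--Macaulay modules, by $\cmz(R)$ the subcategory of those locally free on the punctured spectrum, and by $\cmp(R)$ its complement.
\item
The ring $R$ has {\em finite $\cmp$-representation type} if $\cmp(R)$ contains only finitely many indecomposable modules.
It has {\em countable} (resp. {\em bounded}) {\em $\cm$-representation type} if the indecomposable modules in $\cm(R)$ are countable in number (resp. have bounded multiplicities).
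\item
For the dimension of $\cm(R)$ see \cite{DT}.
We only use that $\dim\cm(R)\le1$ if there is $G\in\cm(R)$ such that each indecomposable module in $\cm(R)$ is an extension of two modules in $\add G$.
\end{enumerate}
\end{dfn}

For the rest of this section, assume that $d\ge2$ and that $R$ is Gorenstein on the punctured spectrum.
The punctured spectrum is connected, so each nonzero module in $\cmz(R)$ has a constant positive rank.

\begin{rem}
We recall the following from \cite{Au1}, \cite[Chapters 2--5]{Y} and \cite{Ri,HPR}.
\begin{enumerate}[(1)]
\item
Each indecomposable $X\ne R$ in $\cmz(R)$ is the right end of an Auslander--Reiten sequence $0\to\tau X\to E_X\to X\to0$ in $\cm(R)$, and $\tau X\cong(\syz^{d-2}X^*)^\dagger$ up to summands $\omega$.
Its terms belong to $\cmz(R)$.
Dually, each indecomposable $X\ne\omega$ in $\cmz(R)$ is the left end of such a sequence.
The minimal maximal Cohen--Macaulay approximation $X_\m\to\m$ gives a minimal right almost split map $X_\m\to R$, with $X_\m\in\cmz(R)$.
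Hence the Auslander--Reiten quiver $\Gamma$ of $\cmz(R)$ is locally finite.
\item
A vertex $X$ is {\em stable} if $\tau^iX$ is defined for all $i\in\Z$.
The other vertices are the modules $\tau^{-i}R$ and $\tau^i\omega$ with $i\ge0$.
Let $\Gamma_s$ be the full subquiver of stable vertices.
Each component of $\Gamma_s$ is the quotient of $\Z\Delta$ by a group of automorphisms, for a valued tree $\Delta$.
(If the component has a loop, apply this to its bipartite double cover.)
\item
A function $f$ on a component of $\Gamma_s$ is {\em subadditive} if $f(X)+f(\tau X)$ is at least the value of $f$ on the stable part of $E_X$ for all $X$, and {\em additive} if equality always holds.
If a component contains a $\tau$-periodic vertex and admits a positive subadditive function that is not additive, then $\Delta$ is a finite Dynkin diagram or $\A_\infty$.
\item
If $\Delta$ is a finite Dynkin diagram, then no positive function on $\Z\Delta$ is additive on all meshes sufficiently far in one direction, since the Coxeter transformation has finite order and no nonzero fixed vector.
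\item
A {\em tube} is a quiver $\Z\A_\infty/\langle\tau^r\rangle$.
Its $\tau$-orbits are called {\em rows}, and are numbered $1,2,\dots$ from the boundary.
The sum of an additive function over row $q$ is $q$ times its sum over row $1$.
So a bounded nonnegative additive function on a tube is zero.
\end{enumerate}
\end{rem}

\begin{lem}\label{psi}
Let $M\in\cmz(R)$ be indecomposable, and let $\psi(X)$ be the length of $\Ext^1(X,M)$ for $X\in\cmz(R)$.
Then $\psi(X)+\psi(\tau X)\ge\psi(E_X)$, with strict inequality if $\tau X\cong M$.
Consequently, an infinite component of $\Gamma_s$ containing a $\tau$-periodic module is a tube.
\end{lem}

\begin{proof}
The sequence $\Ext^1(X,M)\to\Ext^1(E_X,M)\to\Ext^1(\tau X,M)$ is exact.
If $\tau X\cong M$, its first map kills the class of the Auslander--Reiten sequence.
For the last assertion, take $M$ in the component.
Then $\rk+\psi$ is positive, subadditive and not additive.
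A periodic component with finite tree is finite, so the tree is $\A_\infty$.
\end{proof}

For a stable vertex $X$, let $\theta X$ be the stable part of the middle term of the Auslander--Reiten sequence starting in $X$.
We extend $\theta$ and $\tau^{-1}$ to commuting endomorphisms of the free abelian group on the stable vertices.
For a stable vertex $L$ define
$$
H_{-1}(L)=0,\qquad H_0(L)=L,\qquad H_{i+1}(L)=\theta H_i(L)-\tau^{-1}H_{i-1}(L).
$$
If $L$ lies in row $q$ of a tube, then $H_i(L)$ contains a module of row $q+i$.

\begin{lem}\label{pos}
If the tree $\Delta$ of the component of $L$ is not a finite Dynkin diagram, then $H_i(L)$ is nonzero and has nonnegative coefficients for all $i\ge0$.
\end{lem}

\begin{proof}
We may work in $\Z\Delta$.
Let $2-A$ be the Cartan matrix of $\Delta$.
Then $H_i(L)$ is given by a vector $x_i$ on $\Delta$, where $x_{-1}=0$, $x_0$ is a simple root, and $x_{i+1}=Ax_i-x_{i-1}$.
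The vectors $x_i$ are supported alternately on the two parity classes of $\Delta$.
The simple reflections of one class carry $x_{i-1}+x_i$ to $x_i+x_{i+1}$, so each of these sums is a real root.
A real root is positive or negative.
Hence, if $x_0,\dots,x_i$ are nonzero and nonnegative, then $x_{i+1}\ge0$.
Suppose that $x_{i+1}=0$, and put $y=x_0+\cdots+x_i$.
Then $(2-A)y=x_0+x_i$ is nonzero and nonnegative.
As $\Delta$ is connected, $y$ has full support.
Thus $\Delta$ is finite, and it is a Dynkin diagram by Vinberg's criterion \cite{HPR}.
\end{proof}

\section{Deep extensions and strings}\label{deep}

In this section we determine the structure of $\cmp(R)$ along the singular locus.

\begin{setup}\label{setup}
In Sections \ref{deep}--\ref{comp}, the ring $R$ has finite $\cmp$-representation type and its singularity is not isolated.
Let $\G$ be the finite nonempty set of indecomposable modules in $\cmp(R)$.
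By \cite[Theorem 4.2 and Corollary 4.3]{KLT}, the set $\sing R$ consists of $\m$ and finitely many primes of height $d-1$, which we call the {\em singular curves}.
Let $\X$ consist of $R$, the modules in $\G$ and, if $d\ge2$, the indecomposable summands of the maximal Cohen--Macaulay modules $(\syz^{d-2}G^*)^\dagger$ with $G\in\G$.

By Guralnick's lifting theorem \cite{Gu}, there is $e$ such that for $X\in\X$ and $I\subseteq\m^e$, each endomorphism of $X/IX$ agrees modulo $\m$ with an endomorphism of $X$.
As $\End X$ is local, $X/IX$ is then indecomposable.
Fix a parameter ideal $Q\subseteq\m^e$.
Fix also an element $t\in Q$ that lies in no singular curve and kills the largest finite length submodule of $\Ext^1(X,Y)$ for all $X,Y\in\X$.
\end{setup}

\begin{dfn}
Let $X,Y\in\add\X$.
The {\em level} of $\xi\in\Ext^1(X,Y)$ is the supremum of the $n$ with $\xi\in t^n\Ext^1(X,Y)$.
We call $\xi$ {\em deep} if its level is positive.
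\end{dfn}

Pushouts and pullbacks within $\add\X$ do not lower the level.
By the choice of $t$, a deep class that vanishes at every singular curve is zero.
Thus deep classes are determined by their localizations.

\begin{lem}\label{split}
Let $0\to\bigoplus_iY_i\to E\to\bigoplus_jX_j\to0$ be a deep extension with $X_j,Y_i\in\X$.
\begin{enumerate}[\rm(1)]
\item
Let $Z$ be a direct summand of $E$ with $Z/QZ$ indecomposable.
Then one of the compositions $Y_i\to E\to Z$ or $Z\to E\to X_j$ is an isomorphism.
\item
If both end terms are indecomposable and the extension does not split, then $E$ is indecomposable and belongs to $\cmz(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reduction modulo $Q$ is exact and $R$-linear on $\cm(R)$, and $t\in Q$.
So the sequence splits modulo $Q$.
The identity of $Z/QZ$ is therefore a sum of maps factoring through the indecomposable modules $Y_i/QY_i$ and $X_j/QX_j$, and one of these maps is invertible.
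Hence one of the compositions in the statement is an isomorphism modulo $Q$.
It is then a surjection between maximal Cohen--Macaulay modules of the same multiplicity with respect to $Q$, so it is an isomorphism.

(2) The module $E/QE$ has exactly two indecomposable summands.
If $E$ were decomposable, then (1) would apply to a summand of $E$ and split the sequence.
So $E$ is indecomposable.
It is not in $\G$, because $E/QE$ is decomposable.
\end{proof}

\begin{prop}\label{gen}
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is Gorenstein on the punctured spectrum.
\item
Each $G\in\G$ is nonfree at exactly one singular curve $\p$.
Every nonzero morphism $G'_\p\to G_\p$ in the stable category $\lcm(R_\p)$, where $G'\in\G$, is an isomorphism.
In particular, $G_\p$ is indecomposable in $\lcm(R_\p)$.
\end{enumerate}
Call the pair consisting of $\p$ and the isomorphism class of $G_\p$ in $\lcm(R_\p)$ the {\em type} of $G$.
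\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item
The syzygy functor permutes the types, and $\syz^{d-2}a=a$ for each type $a$.
If $G$ has type $a$ and $G'\in\G$, then $\Ext^1(G,G')$ has infinite length if and only if $G'$ has type $\syz a$.
\item
Let $G,G_1,G_2\in\G$.
Of two nonzero deep classes $\xi_i\in\Ext^1(G,G_i)$, one is a pushout of the other.
Of two nonzero deep classes $\xi_i\in\Ext^1(G_i,G)$, one is a pullback of the other.
\item
Let $G_1,G_2\in\G$ have the same type, and let $\vartheta:(G_1)_\p\to(G_2)_\p$ be an isomorphism in $\lcm(R_\p)$.
Then $\vartheta$ or $\vartheta^{-1}$ is induced by a homomorphism of $R$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X,Y\in\G\cup\{R\}$, let $\p$ be a singular curve, and let $0\ne\eta\in\Ext^1(X,Y)_\p$.
A multiple of $\eta$ by an element outside $\p$ is the localization of a deep class that vanishes at the other singular curves.
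Lemma \ref{split}(2) now shows:
\begin{equation}\label{free}
\text{$E(\eta)$ is $R_\p$-free, and $X,Y$ are free at the other singular curves.}
\end{equation}

(1) For $Y=R$, (\ref{free}) would give $X_\p$ finite projective dimension, so that $X_\p$ is free and $\eta=0$.
Hence $\Ext^1(X,R)_\p=0$ for all $X\in\cm(R)$.
Applying this to the high syzygies of $R/\p$, we see that $R_\p$ is Gorenstein.

(2) Let $G_\p$ be nonfree.
Then $\Ext^1(G,Y)_\p\ne0$ for some indecomposable summand $Y$ of $\syz G$, and $Y\in\G$ by (1).
By (\ref{free}), $G$ is free at the other singular curves, and $G_\p\cong\syz^{-1}Y_\p$ in $\lcm(R_\p)$.
A nonzero morphism $G'_\p\to G_\p$ is thus a nonzero element of $\Ext^1(G',Y)_\p$.
Its cone is zero by (\ref{free}).

(3) We have just seen that $\syz a$ is a type.
As $\syz$ is an autoequivalence of $\lcm(R_\p)$, it permutes the finite set of types.
The ring $R_\p$ is a Gorenstein isolated singularity of dimension $d-1$.
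By Auslander--Reiten duality there is a nonzero morphism $G_\p\to\syz^{2-d}G_\p$.
Now (2) gives the remaining assertions.

(4) Let $E$ be the middle term of $(\xi_1,\xi_2)\in\Ext^1(G,G_1\oplus G_2)$.
By (2) we have $E_\p\cong(G_2)_\p$ in $\lcm(R_\p)$, so $E$ has a summand $Z\in\G$.
The map $Z\to E\to G$ is not an isomorphism, since the sequence does not split.
By Lemma \ref{split}(1) we may assume that $G_1\to E\to Z$ is an isomorphism.
Then some map $(1,\beta):G_1\oplus G_2\to G_1$ extends to $E$, which means that $\xi_1=-\beta\xi_2$.
The second assertion is proved dually.

(5) Choose $G\in\G$ and nonzero deep classes $\xi_i\in\Ext^1(G,G_i)$ with $\xi_2=\vartheta\xi_1$ at $\p$, and apply (4).
\end{proof}

Let $\HH$ be the category with objects $\G$ whose morphisms are homomorphisms modulo those that vanish in $\lcm(R_\p)$ for all singular curves $\p$.
It is a quotient by an ideal inside the radical, and it acts on deep classes.
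By Proposition \ref{gen}(5), of two nonzero morphisms in $\HH$ with the same target, one factors through the other.
Since $R$ is noetherian, each $G\in\G$ has a nonzero nonisomorphism
$$
\varphi:G^-\to G
$$
in $\HH$ through which all nonisomorphisms into $G$ factor.
It is unique up to isomorphism.

For every $c$, a sufficiently long composition of nonisomorphisms between modules in $\G$ lies in $\m^c\Hom$.
So each nonzero morphism in $\HH$ is, up to isomorphism, a composition of a well-defined number of maps $\varphi$.
We call this number its {\em length}; it is additive under composition.
The length of $t\cdot1_G$ depends only on the type $a$ of $G$, and we denote it by $m_a$.
Thus $\varphi^{m_a}$ is $t$ up to isomorphism, and $G\mapsto G^-$ permutes the modules of type $a$ cyclically.

\begin{dfn}
A {\em string} is a module $E(\xi)$, where $\xi\in\Ext^1(G,G')$ is a nonzero deep class and $G,G'\in\G$.
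We say that it has the level of $\xi$ and the type of $G$.
\end{dfn}

Strings are indecomposable modules in $\cmz(R)$ of bounded multiplicity.
We parametrize them as follows.
Fix a type $a$ with singular curve $\p$, and put $b=\syz a$.
Consider the nonzero elements $\xi\in\Ext^1(G,G')_\p$, with $G$ of type $a$ and $G'$ of type $b$, up to isomorphisms of $G$ and $G'$.
The operations $\xi\mapsto\xi\varphi$ and $\xi\mapsto\varphi^{-1}\xi$ define an action of $\Z^2$ on them, which is transitive by Proposition \ref{gen}(5).
Choosing a base point, we get classes $\xi_{i,j}$ with
$$
\xi_{i+1,j}=\xi_{i,j}\varphi,\qquad\xi_{i,j+1}=\varphi^{-1}\xi_{i,j},\qquad\xi_{i+m_a,j}=t\xi_{i,j}=\xi_{i,j-m_b}.
$$
Put $\lambda(i,j)=i/m_a-j/m_b$.
There are only finitely many $\xi_{i,j}$ up to powers of $t$.
Hence $\xi_{i,j}$ is the localization of a deep class when $\lambda(i,j)$ is large, and the level of a deep class $\xi_{i,j}$ differs from $\lambda(i,j)$ by a bounded amount.
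We write $E_{i,j}$ for the corresponding string.
In particular, {\em only finitely many strings have level below a given bound}.

\begin{lem}\label{str}
Let $0\to G'\xrightarrow{\iota}E\xrightarrow{\pi}G\to0$ be a string with class $\xi$.
\begin{enumerate}[\rm(1)]
\item
Let $X,Y\in\G$, let $\eta\in\Ext^1(X,Y)$ be deep, and let $g:E\to X$ be a map.
Then $\eta g=\eta'\pi$ for some $\eta'\in\Ext^1(G,Y)$.
\item
The level of $\xi$ is bounded in terms of the module $E$.
So there are infinitely many strings of each type.
\item
If $\xi$ has level at least $3$, then $E$ is not isomorphic to a string of another type.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $\eta g\iota$ is deep.
It vanishes at the singular curves because $E\in\cmz(R)$, so it is zero.

(2) The module $\Ext^1(G,G')/\End(G')\xi$ embeds in $\Ext^1(E,G')$, so it is killed by a power $t^c$ depending only on $E$ and $G'$.
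As $\Ext^1(G,G')$ has infinite length, Nakayama's lemma shows that $\xi$ has level at most $c$.

(3) Take $\eta=t\eta_1\in\Ext^1(G,G')$ of level exactly $2$, with $\eta_1$ deep.
It is not a pushout of $\xi$, so $\eta\pi\ne0$.
Suppose that $E$ is also a string with quotient $\pi_1:E\to G_1$ of another type.
Then $\eta_1\pi=\eta'\pi_1$ by (1), where $\eta'$ lies in the finite length module $\Ext^1(G_1,G')$.
Hence $\eta\pi=t\eta'\pi_1=0$, a contradiction.
\end{proof}

\section{The Auslander--Reiten sequences of strings}\label{ar}

In this section and the next we assume that $d\ge2$.
We first show that the strings of high level form a square grid in $\Gamma$.

\begin{prop}\label{mesh}
There is an integer $N$ with the following property.
Let $\xi\in\Ext^1(G,G')$ be a nonzero class of level at least $N$, where $G,G'\in\G$.
Then there are maps $\alpha$ into $G$ and $\beta$ into $G'$, both of length one, and a deep class $\xi^\downarrow$ with $\beta\xi^\downarrow=\xi$, such that the Auslander--Reiten sequence ending in $E(\xi)$ is
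$$
0\to E(\xi^\downarrow\alpha)\to E(\xi\alpha)\oplus E(\xi^\downarrow)\to E(\xi)\to0.
$$
The components of its right map are morphisms of extensions, given on the end terms by $(1,\alpha)$ and $(\beta,1)$ respectively.
In particular, for $\lambda(i,j)\gg0$ we have Auslander--Reiten sequences
$$
0\to E_{i+1,j+1}\to E_{i+1,j}\oplus E_{i,j+1}\to E_{i,j}\to0.
$$
\end{prop}

\begin{proof}
Let $0\to G'\xrightarrow{\iota}E\xrightarrow{\pi}G\to0$ represent $\xi$, and let $n$ be its level.
We take $n$ large, so that by Lemma \ref{str}(2) no string of level at least $n-1$ is $R$ or $\omega$.

\setcounter{claim}{0}
\begin{claim}
There is an extension $0\to G_1'\xrightarrow{\iota_1}\tau E\to G_1\to0$ whose class $\xi_1$ is nonzero of level at least $n-1$, where $G_1,G_1'\in\G$ have the same types as $G,G'$ respectively.
\end{claim}

\begin{proof}[Proof of Claim]
Put $\tau X=(\syz^{d-2}X^*)^\dagger$ also for $X\in\G$.
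By Proposition \ref{gen}(2,3), we have $\tau G=G_1\oplus D$ and $\tau G'=G_1'\oplus D'$, with $G_1,G_1'$ as in the claim and $D,D'\in\cmz(R)$.
As $\Ext^1(G,R)$ has finite length, a deep extension of $G$ by $G'$ stays exact under $(-)^*$.
Writing $\xi$ as $t^{n-1}$ times a deep class, we see that the dual class is divisible by $t^{n-1}$.
Taking syzygies and applying $(-)^\dagger$ are $R$-linear operations on extension classes.
We obtain an extension
$$
0\to G_1'\oplus D'\to\tau E\oplus\omega^{\oplus c}\to G_1\oplus D\to0
$$
of level at least $n-1$.
Its components involving $D$ or $D'$ are deep and lie in modules of finite length, so they vanish.
The remaining component $\xi_1$ is nonzero since $\tau E\in\cmz(R)$.
Thus the string $E(\xi_1)$ is a summand of $\tau E\oplus\omega^{\oplus c}$, and it must be $\tau E$.
\renewcommand{\qedsymbol}{$\square$}
\end{proof}

\begin{claim}
The class $\zeta$ of the Auslander--Reiten sequence ending in $E$ has the form $\iota_1\eta\pi$, with $\eta\in\Ext^1(G,G_1')$ deep.
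\end{claim}

\begin{proof}[Proof of Claim]
The module $\Ext^1(G,G_1')$ has infinite length, so it has an element $\eta_0$ of level exactly $n-3$.
Suppose that $\iota_1\eta_0\pi=0$.
Then $\eta_0\pi=\xi_1v$ for some $v:E\to G_1$.
Since $\xi_1$ is $t^{n-2}$ times a deep class, Lemma \ref{str}(1) gives $\xi_1v=t^{n-2}\eta'\pi$.
So $\eta_0-t^{n-2}\eta'$ is a pushout of $\xi$, and $\eta_0$ has level at least $n-2$.
This contradiction shows that $\iota_1\eta_0\pi\ne0$.

The class $\zeta$ is a pullback of every nonzero element of $\Ext^1(E,\tau E)$.
Hence $\zeta=\iota_1\eta_0\pi u$ for some $u\in\End E$.
Applying Lemma \ref{str}(1) again, we get $\eta_0\pi u=\eta\pi$ with $\eta$ of level at least $n-4$.
\renewcommand{\qedsymbol}{$\square$}
\end{proof}

As $\zeta\ne0$, the class $\eta$ is neither a pullback of $\xi_1$ nor a pushout of $\xi$.
Proposition \ref{gen}(4) gives nonisomorphisms $\alpha:G_1\to G$ and $\beta:G_1'\to G'$ with $\xi_1=\eta\alpha$ and $\xi=\beta\eta$.
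The middle term $W$ of $\zeta$ is the extension of $G_1\oplus G$ by $G_1'\oplus G'$ with class
$$
\begin{pmatrix}\xi_1&\eta\\0&\xi\end{pmatrix}
=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}
\begin{pmatrix}0&\eta\\-\xi\alpha&0\end{pmatrix}
\begin{pmatrix}1&0\\\alpha&1\end{pmatrix},
$$
and the map $W\to E$ is compatible with the projections onto $G'$ and $G$.
Therefore $W\cong E(\xi\alpha)\oplus E(\eta)$, and the maps to $E$ are as stated, with $\xi^\downarrow=\eta$.

It remains to find the lengths.
Suppose that $\alpha=\alpha_1\alpha_2$ in $\HH$ with nonisomorphisms $\alpha_1,\alpha_2$.
Then there are nonisomorphisms $E(\xi\alpha)\to E(\xi\alpha_1)\to E$ inducing the identity of $G'$.
Their composition differs from the irreducible map $E(\xi\alpha)\to E$ by a map that vanishes on $G'$, and so factors through $G_1$.
The irreducible map thus lies in the square of the radical, which is impossible.
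Hence $\alpha$ has length one.
The argument for $\beta$ is dual.
\end{proof}

The next lemma says that a string of high level cannot be told from a split extension by any other kind of module.

\begin{lem}\label{shallow}
Let $N$ be as above.
Let $M\in\cmz(R)$ be indecomposable and not a string of level at least $N$.
Then $\xi g=0$ for all $\xi\in\Ext^1(G,G')$ of level at least $N$, with $G,G'\in\G$, and all $g:M\to G$.
\end{lem}

\begin{proof}
Assume $\xi\ne0$.
Put $K(\xi)=\{g:M\to G\mid\xi g=0\}$; these are the maps that lift to $E(\xi)$.
Each map $M\to E(\xi)$ factors through the almost split map of Proposition \ref{mesh}, so
$$
K(\xi)=K(\xi^\downarrow)+\alpha K(\xi\alpha).
$$
The class $\xi\alpha$ again has level at least $N$.
Moreover $(\xi\alpha)^\downarrow=\xi^\downarrow\alpha$ up to an isomorphism of the target, whence $\alpha K((\xi\alpha)^\downarrow)\subseteq K(\xi^\downarrow)$.
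Iterating, we get
$$
K(\xi)\subseteq K(\xi^\downarrow)+\alpha_1\cdots\alpha_l\Hom(M,G_l)
$$
for all $l$, with nonisomorphisms $\alpha_i$ between modules in $\G$.
Krull's intersection theorem yields $K(\xi)=K(\xi^\downarrow)$.
Now $\xi$ is obtained from $t^c\xi$ by applying $\downarrow$ repeatedly, and the intermediate classes are pushouts of $\xi$.
Thus $K(\xi)=K(t^c\xi)$ for all $c$.
For large $c$ this is $\Hom(M,G)$, because $\Ext^1(M,G')$ has finite length.
\end{proof}

\begin{prop}\label{all}
Let $\K$ be a union of components of $\Gamma$ containing $R$ and all but finitely many strings.
If all but finitely many vertices of $\K$ are strings, then $\K=\Gamma$.
\end{prop}

\begin{proof}
Enlarge $N$ so that the strings of level at least $N$ belong to $\K$.
Choose $N'\ge N$ such that $\xi^\downarrow$ has level at least $N$ whenever $\xi$ has level at least $N'$.
Let $\Y$ be the finite set consisting of $\G$ and the vertices of $\K$ that are not strings or are strings of level less than $N'$.
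Suppose that $M$ is a vertex of $\Gamma$ outside $\K$.

We claim that every map from $M$ to a vertex of $\K$ factors through $\add\Y$.
It suffices to consider a map $f:M\to E(\xi)$ with $\xi\in\Ext^1(G,G')$ of level at least $N'$.
By Lemma \ref{shallow}, the composition $M\to E(\xi)\to G$ lifts to $E(\xi^\downarrow)$.
So $f$ is the sum of a map through $E(\xi^\downarrow)$ and a map through $G'$.
The operation $\downarrow$ lowers $\lambda$ by a fixed amount, and the claim follows by induction.

Let $Y\in\Y$.
If $Y\in\K$, then each map $M\to Y$ factors through the minimal right almost split map into $Y$, whose source is in $\add\K$.
If $Y\in\G$, then by Lemma \ref{shallow} each map $M\to Y$ factors through a string of level at least $N$.
In both cases the claim shows that it factors through a radical map from $\add\Y$ to $Y$.
Hence, for the direct sum $Y_0$ of the modules in $\Y$, we have
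$$
\Hom(M,Y_0)=(\rad\End Y_0)\Hom(M,Y_0).
$$
Nakayama's lemma gives $\Hom(M,Y_0)=0$.
But $R\in\Y$ and $M^*\ne0$, a contradiction.
\end{proof}

\section{The components of the Auslander--Reiten quiver}\label{comp}

In this section we prove Theorem \ref{A} for $d\ge2$.
Call a type $a$ {\em balanced} if $m_a=m_{\syz a}$.
By Proposition \ref{mesh}, the translation $\tau$ changes $\lambda$ by $1/m_a-1/m_{\syz a}$, so its behavior depends on whether $a$ is balanced.
Both possibilities occur; see Example \ref{ex}.

\begin{lem}\label{tube}
Let $a$ be a balanced type.
\begin{enumerate}[\rm(1)]
\item
The strings of type $a$ of sufficiently high level lie in one component $\T_a$ of $\Gamma_s$.
It is a tube, and all but finitely many of its vertices are strings of type $a$.
\item
One has $\tau^{-n}R=\omega$ for some $n\ge0$, and $\T_a$ is adjacent in $\Gamma$ to the orbit $\{R,\tau^{-1}R,\dots,\omega\}$.
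\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\lambda(i,j)\gg0$ we have $\tau^{m_a}E_{i,j}=E_{i+m_a,j+m_a}=E_{i,j}$.
By Proposition \ref{mesh} these strings lie in one component of $\Gamma_s$.
It is infinite, so it is a tube by Lemma \ref{psi}.
The strings of high level fill infinitely many rows, and the rows next to such a row again consist of strings of type $a$.
Since only finitely many strings have low level, all but finitely many rows consist of strings of type $a$.

(2) The rank is positive and bounded on $\T_a$, so it is not additive there.
Hence a vertex of $\T_a$ is adjacent to a vertex that is not stable.
All translates of the latter are then adjacent to one finite row of $\T_a$.
As $\Gamma$ is locally finite, there are only finitely many of them.
A finite orbit that is not stable starts in $R$ and ends in $\omega$.
\end{proof}

By Lemma \ref{str}(3), different types give different tubes.

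\subsection{The unbalanced case}

\begin{prop}\label{drift}
Suppose that some type is not balanced.
Then there are exactly two types, they are interchanged by $\syz$, and all but finitely many vertices of $\Gamma$ are strings.
\end{prop}

\begin{proof}
Let $a$ be an unbalanced type, and put $b=\syz a$.
The strings of type $a$ of high level lie in finitely many $\tau$-orbits.
Let $\OO_a$ be the union of these orbits.

Assume first that $m_a<m_b$, so that $\tau$ raises $\lambda$.
We claim that $\omega\in\OO_a$.
Otherwise all vertices of $\OO_a$ are stable.
We can then define $E_{i,j}$ for all $(i,j)\in\Z^2$ by the rule $\tau E_{i,j}=E_{i+1,j+1}$.
The stable part of the middle term of the Auslander--Reiten sequence ending in $E_{i,j}$ is $E_{i+1,j}\oplus E_{i,j+1}$, and $E_{i+m_a,j+m_b}=E_{i,j}$.
Apply Lemma \ref{psi} with $M=E_{0,0}$, and add the inequalities for $0\le i<lm_a$ and $0\le j<lm_b$.
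At least $l$ of them are strict, so
$$
l\le\psi(E_{0,0})+\psi(E_{lm_a,lm_b})-\psi(E_{lm_a,0})-\psi(E_{0,lm_b})\le2\psi(E_{0,0})
$$
for every $l>0$.
This is absurd, and the claim follows.
Thus $\tau^i\omega$ is a string of type $a$ for $i\gg0$.
In the same way, if $m_a>m_b$, then $\tau^{-i}R$ is a string of type $a$ for $i\gg0$.

Both inequalities occur along the $\syz$-orbit of an unbalanced type, and by Lemma \ref{str}(3) each occurs for at most one type.
There is no balanced type, by Lemma \ref{tube}(2).
Hence there are exactly two types, $a$ and $b=\syz a$, and we may assume that $\omega\in\OO_a$ and $R\in\OO_b$.
Applying a high power of $\tau$, we see that a neighbor of a vertex of $\OO_a$ lies in $\OO_a$ or in the orbit of $R$.
Likewise, a neighbor of a vertex of $\OO_b$ lies in $\OO_b$ or in the orbit of $\omega$.
So $\K=\OO_a\cup\OO_b$ is a union of components of $\Gamma$.

Let $\C$ be a component of $\Gamma_s$ contained in $\OO_a$.
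The orbit of the string $E_{i,j}$ depends only on $i-j$ modulo $m_a-m_b$, and one of these orbits is that of $\omega$.
Hence $\C$ is covered by $\Z\A_w$ for some finite $w$.
The rank cannot be additive on all meshes far in the direction of $\tau^{-1}$.
So there is $X\in\C$ such that $\tau^{-i}X$ has a neighbor that is not stable for infinitely many $i>0$.
If these neighbors were all in the orbit of $\omega$, then $X$ would be adjacent to infinitely many modules $\tau^j\omega$.
Thus $\C$ is adjacent to the orbit of $R$, and $\C\subseteq\OO_b$.
Symmetrically, the stable vertices of $\OO_b$ lie in $\OO_a$.

We conclude that $\K$ consists of finitely many orbits, each of which ends in strings in every direction in which it is infinite.
Proposition \ref{all} completes the proof.
\end{proof}

\subsection{The balanced non-Gorenstein case}

\begin{prop}\label{diamond}
Suppose that all types are balanced and that $R$ is not Gorenstein.
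Then the types form a single $\syz$-orbit, and all but finitely many vertices of $\Gamma$ are strings.
\end{prop}

\begin{proof}
By Lemma \ref{tube}, the vertices that are not stable are $P_j=\tau^{-j}R$ with $0\le j\le n$, where $P_n=\omega$ and $n\ge1$.
Put $p_j=\rk P_j$, so that $p_0=p_n=1$.
Let
$$
0\to P_j\to F_j\to P_{j+1}\to0\qquad(0\le j\le n-1)
$$
be the Auslander--Reiten sequences.
Every stable vertex adjacent to some $P_j$ has a translate that is a summand of $F_0$.
Conversely, if $L$ is a stable summand of $F_0$, then there are irreducible maps $P_j\to\tau^{-j}L\to P_{j+1}$ for $0\le j\le n-1$.
In particular, only finitely many components of $\Gamma_s$ are adjacent to the $P_j$.
Let $\C_1,\dots,\C_s$ be the infinite ones; they include the tubes $\T_a$.
Choose a summand $L_\nu\in\C_\nu$ of $F_0$.
If $\C_\nu=\T_a$, we choose it in the highest row that is adjacent to some $P_j$.

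The tree of $\C_\nu$ is not a finite Dynkin diagram.
Indeed, otherwise $\C_\nu$ has no periodic vertex, and the rank is additive on all but finitely many meshes of its cover.
So Lemma \ref{pos} applies to $L_\nu$.

\setcounter{claim}{0}
\begin{claim}\label{c1}
For $L=L_\nu$ one has $\rk H_{n-1}(L)\le\sum_{j=0}^{n-1}\rk\tau^{-j}L-\sum_{j=1}^{n-1}p_j$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $h_i(j)=\rk\tau^{-j}H_i(L)$.
We have $\rk\theta X\le\rk X+\rk\tau^{-1}X$ for each stable $X$, and $H_i(L)$ has nonnegative coefficients.
Hence
$$
h_{i+1}(j)-h_i(j+1)\le h_i(j)-h_{i-1}(j+1)\qquad(i\ge1).
$$
For $0\le j\le n-1$, the middle term of the Auslander--Reiten sequence starting in $\tau^{-j}L$ has the summand $P_{j+1}$.
So $h_1(j)-h_0(j+1)\le h_0(j)-p_{j+1}$, and therefore
$$
h_i(j)-h_{i-1}(j+1)\le h_0(j)-p_{j+1}\qquad(i\ge1,\ 0\le j\le n-1).
$$
Adding these inequalities for $i=n-1-j$ and $0\le j\le n-2$ proves the claim.
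\renewcommand{\qedsymbol}{$\square$}
\end{proof}

\begin{claim}\label{c2}
If $\C_\nu=\T_a$ and $\rk H_{n-1}(L_\nu)=1$, then $\syz a\ne a$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $L_\nu$ lie in row $q$.
Label the vertices of the cover $\Z\A_\infty$ as $X(i,j)$ with $i\le j$, where $X(i,j)$ is in row $j-i+1$.
The rank is additive on the meshes ending in rows above $q$.
So for $X(i,j)$ in row at least $q$, the difference $\rk X(i,j+1)-\rk X(i,j)$ does not depend on $i$.
It is periodic in $j$, and its sum over a period is zero since the rank is bounded on $\T_a$.
Thus each module in row at least $q$ has the same rank as a string of type $a$.

Now $H_{n-1}(L_\nu)$ contains a module of row $q+n-1$, so there is a string of type $a$ and rank one.
Localizing it at its singular curve, we get an exact sequence $0\to G'_\p\to R_\p\to G_\p\to0$ with nonzero end terms.
The ring $R_\p$ is reduced, as $d\ge2$.
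The difference of the ranks of $G_\p$ and $G'_\p$ at the minimal primes of $R_\p$ takes both values $1$ and $-1$.
Hence these modules are not stably isomorphic.
\renewcommand{\qedsymbol}{$\square$}
\end{proof}

The modules $\tau^{-j}L_1,\dots,\tau^{-j}L_s$ are distinct summands of $F_j$, and $\rk F_j=p_j+p_{j+1}$.
Claim \ref{c1} and the equalities $p_0=p_n=1$ now give
\begin{equation}\label{key}
s\le\sum_{\nu=1}^s\rk H_{n-1}(L_\nu)\le\sum_{j=0}^{n-1}(p_j+p_{j+1})-s\sum_{j=1}^{n-1}p_j=2-(s-2)\sum_{j=1}^{n-1}p_j.
\end{equation}
Hence $s\le2$.
Let $a$ be a type.
If $s=1$, then $\C_1=\T_a$ and $a$ is the only type.
If $s=2$, then both $H_{n-1}(L_\nu)$ have rank one by (\ref{key}).
Claim \ref{c2} then shows that $\C_1,\C_2$ are $\T_a$ and $\T_{\syz a}$, and that there are no other types.

In either case, the component of $\Gamma$ containing $R$ consists of the $P_j$, finitely many finite components of $\Gamma_s$, and the tubes $\T_a$.
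Proposition \ref{all} completes the proof.
\end{proof}

\subsection{The Gorenstein case}

Here we use two known results.
A nonzero direct summand of a syzygy of $k$ has the same complexity as $k$ \cite[Corollary 9]{Av1}.
Over a hypersurface, if $\Ext^i(X,M)=0$ for $i\gg0$, then $X$ or $M$ has finite projective dimension \cite[\S5]{AB}.

\begin{prop}\label{gor}
Suppose that $R$ is Gorenstein.
Then $R$ is a hypersurface, the types form a single $\syz$-orbit, and all but finitely many vertices of $\Gamma$ are strings.
\end{prop}

\begin{proof}
The proof of Proposition \ref{drift} shows that an unbalanced type makes the orbit of $\omega=R$ infinite.
So all types are balanced.
The autoequivalence $\syz$ of $\lcm(R)$ induces an automorphism of $\Gamma_s$, permutes $\G$, and preserves levels.
Hence $\syz\T_a=\T_{\syz a}$, and the modules in these tubes have bounded Betti numbers.
By Lemma \ref{tube}(2), some $L\in\T_a$ is a summand of $X_\m$.
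Then $\syz^dL$ is a nonzero summand of $\syz^{d+1}k$.
Thus $k$ has complexity one, and $R$ is a hypersurface by \cite[Theorem 8.1.2]{Av2}.

Fix a type $a$, and let $\T$ be the union of the tubes $\T_{\syz^ia}$.
Suppose that a vertex $M\ne R$ of $\Gamma$ is outside $\T$.
Then so is $\syz^{-1}M$.
The connecting maps obtained by applying $\Ext^1(-,M)$ to the Auslander--Reiten sequence ending in $X$ vanish unless $\tau X$ is $M$ or $\syz^{-1}M$.
So the function $\psi$ of Lemma \ref{psi} is additive on $\T$.
It is bounded on strings, as $\Ext^1(G,M)$ has finite length for $G\in\G$.
Therefore $\psi$ vanishes on $\T$.
As $\T$ is closed under $\syz$, we get $\Ext^i(X,M)=0$ for all $X\in\T$ and $i>0$.
Then $X$ or $M$ is free, a contradiction.
Thus $\Gamma_s=\T$, and the assertions follow.
\end{proof}

\begin{thm}\label{main}
The assertions of Theorem \ref{A} hold when $d\ge2$.
\end{thm}

\begin{proof}
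By Propositions \ref{drift}, \ref{diamond} and \ref{gor}, all but finitely many indecomposable maximal Cohen--Macaulay modules are strings.
The strings are countably infinite in number and have bounded multiplicities, which gives (1).
For (2), take the direct sum of the modules in $\G$ and the finitely many exceptions.
The types form one $\syz$-orbit, so they have the same singular curve.
Every singular curve belongs to some type, since a high syzygy of $R/\p$ is nonfree at a singular curve $\p$.
This proves (3), and (4) is contained in Proposition \ref{gor}.
\end{proof}

\section{The rings of dimension one and two}\label{low}

In this section we prove Theorem \ref{B}, together with Theorem \ref{A} for $d=1$.
The main tool is Proposition \ref{gen}.

\begin{thm}\label{one}
Suppose that $d=1$, that $R$ contains a field, and that $R$ is not reduced.
Then $R$ has finite $\cmp$-representation type if and only if it is one of the three rings in Theorem \ref{B}(1).
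These rings satisfy the assertions of Theorem \ref{A}.
\end{thm}

\begin{proof}
Suppose that $R$ has finite $\cmp$-representation type.
Let $\p$ be a singular curve and put $V=R/\p$.
Then $V\in\G$, and Proposition \ref{gen}(3) shows that $\p R_\p\cong\kappa(\p)$.
So $R_\p$ has length two.
Proposition \ref{gen}(5) with $G_1=G_2=V$ shows that $V$ is a discrete valuation ring; let $y$ be a uniformizer.

Let $\q\ne\p$ be another minimal prime, and let $W$ be the normalization of $R/\q$.
The module $R/(\p\cap\q)$ belongs to $\G$, so it is free at $\q$, and $R_\q$ is a field.
For a surjection $\rho:W\to k^{\oplus r}$ put
$$
M_\rho=\{(f,w)\in V^{\oplus r}\oplus W\mid f\bmod\m=\rho(w)\}.
$$
This module projects onto $V^{\oplus r}$, and each map $V\to M_\rho$ lands in $\m V^{\oplus r}$.
Hence $M_\rho$ has no summand $V$.
As $W$ has rank one, $M_\rho$ is indecomposable.
Its localization at $\p$ is $\kappa(\p)^{\oplus r}$, so $r=2$ is impossible by Proposition \ref{gen}(2).
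Thus $W$ is cyclic, that is, $R/\q$ is a discrete valuation ring.

Two different primes $\q$ would give modules $M_\rho$, with $r=1$, between which no homomorphism induces the identity of $\kappa(\p)$.
By Proposition \ref{gen}(5) there is therefore at most one $\q$.
If it exists, write $R/(\p+\q)=V/y^nV$.
The homomorphisms $R/(\p\cap\q)\to V$ induce the scalars in $V$ on $\kappa(\p)$, and the homomorphisms in the other direction induce those in $y^nV$.
Applying Proposition \ref{gen}(5) to the scalar $y^{-1}$, we get $n=1$.

Let $\n$ be the nilradical.
We have shown that $R/\n$ is $k[\![y]\!]$ or $k[\![y,z]\!]/(yz)$, where $z\in\p$.
Localizing at the minimal primes, we see that $\p\n=0$ and that $\n$ is a torsion-free $V$-module of rank one.
So $\n=(x)\cong V$.
In the first case $R$ is a quotient of $k[\![x,y]\!]/(x^2)$.
In the second case $x^2=xz=0$ and $yz=xh$ with $h\in k[\![y]\!]$.
If $h$ is a unit, then $R$ is a quotient of $k[\![y,z]\!]/(yz^2)$.
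Otherwise we replace $z$ with $z-xh/y$, and $R$ is a quotient of $k[\![x,y,z]\!]/(x^2,xz,yz)$.
Each of these surjections is between Cohen--Macaulay rings of the same dimension and multiplicity, so it is an isomorphism.

Conversely, the first two rings have finite $\cmp$-representation type and countable $\cm$-representation type by \cite[Theorem 6.1]{KLT}, and bounded $\cm$-representation type by \cite[Proposition 1.1]{LW1}.
The third is not Gorenstein.
It is the endomorphism ring of the maximal ideal of the second, and its indecomposable maximal Cohen--Macaulay modules are the nonfree ones of the second \cite[Lemma 1.3 and Theorem 1.5]{LW1}.
So it has the same three properties.
In all cases $\n^2=0$, and a maximal Cohen--Macaulay module $M$ is an extension of $M/(0:_M\n)$ by $(0:_M\n)$.
Both are maximal Cohen--Macaulay modules over $R/\n$, which has finite $\cm$-representation type.
Hence $\dim\cm(R)\le1$.
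The remaining assertions are clear from the list.
\end{proof}

For surfaces we use the conductor square, as in \cite{BD}.

\begin{thm}\label{two}
Let $k$ be an algebraically closed field of characteristic zero, and put $\Sigma=k[\![x,y,z]\!]/(xy)$.
Suppose that $d=2$ and that $R$ has coefficient field $k$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ has finite $\cmp$-representation type, and its singularity is not isolated.
\item
One has $R\cong\Sigma^\Pi$ for a finite group $\Pi$ of $k$-automorphisms of $\Sigma$ that acts faithfully on $\Sigma/(x,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\implies$(1):
Put $\p=(x,y)\cap R$.
The inertia group of $(x,y)$ is trivial, so $\Sigma_\p$ is \'etale, and hence free, over $R_\p$.
Thus $R_\p$ is singular, while $R$ is regular at the other nonmaximal primes.
An indecomposable module $M\in\cmp(R)$ is an $R$-summand of the maximal Cohen--Macaulay $\Sigma$-module $\Hom_R(\Sigma,M)$.
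The modules in $\cmz(\Sigma)$ are $R_\p$-free at $\p$.
So $M$ is an $R$-summand of an indecomposable module in $\cmp(\Sigma)$, that is, of $\Sigma/(x)$ or $\Sigma/(y)$; see \cite{BGS,BD}.

(1)$\implies$(2):
By Theorem \ref{main} there is just one singular curve $\p$, and $R$ is reduced.
Let $\overline R=\prod_iR_i$ be its normalization, and let $\cc=\prod_i\cc_i$ be the conductor.
As $R$ is connected in codimension one, each $(R_i)_\p$ is nonzero.
It is a semilocal principal ideal domain, and it is not $R_\p$-free.
An indecomposable reflexive $R_i$-module therefore belongs to $\G$, and it has rank one by Proposition \ref{gen}(2).
Hence $R_i$ has finite $\cm$-representation type.
By the theorem of Auslander \cite{Au2} and Esnault \cite{Es}, it is the ring of invariants of a finite group without pseudo-reflections acting linearly on $S=k[\![u,v]\!]$.
The ranks of the indecomposable reflexive modules are the degrees of the irreducible representations.
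So the group is abelian, and the modules $S_\chi$ of semi-invariants belong to $\G$.

The stable endomorphism ring of $(R_i)_\p$ is $(R_i/\cc_i)_\p$, and it is a field by Proposition \ref{gen}(2).
The ideal $\cc_i$ is divisorial, so it is prime, and $\cc=\p$.
Since $R_\p$ is Gorenstein, $\overline R_\p/R_\p$ has length one.
Hence $\sum_i[\kappa(\cc_i):\kappa(\p)]=2$.

Let $f\in S$ be a semi-invariant generator of the radical of $\cc_iS$.
As $S$ is \'etale over $R_i$ in codimension one, the component $(S/fS)_\chi$ is the image of $S_\chi$ in the stable homomorphism group from $(R_i)_\p$ to $(S_\chi)_\p$.
This group is one-dimensional over $\kappa(\cc_i)$.
Proposition \ref{gen}(5) thus says that, of two nonzero homogeneous elements of $S/fS$, one divides the other.
Applying this to semi-invariant coordinates, we see that $S/fS$ is regular.
So we may assume that $f=u$.
The group acts faithfully on $v$, as it has no pseudo-reflections.
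Thus it is a group $\mu_{r_i}$ of roots of unity acting by $(u,v)\mapsto(\epsilon^{e_i}u,\epsilon v)$, and $R_i/\cc_i=k[\![v^{r_i}]\!]$.
Multiplying $v$ by an invariant unit, we can make $v^{r_i}$ any given uniformizer of $R_i/\cc_i$.

The ring $R$ is the preimage of $V=R/\p$ under $\overline R\to\prod_iR_i/\cc_i$.
The module $\overline R/R$ has positive depth, so $V$ is a discrete valuation ring.
There are two cases.

If $\overline R=R_1\times R_2$, then $R=R_1\times_VR_2$.
This is $\Sigma^\Pi$, where $\Pi=\mu_{r_1r_2}$ acts by $(x,y,z)\mapsto(\epsilon^{e_1r_2}x,\epsilon^{e_2r_1}y,\epsilon z)$.

If $\overline R=R_1$, then we may assume that $V=k[\![v^{2r_1}]\!]$.
In this case $R\cong\Sigma^\Pi$, where $\Pi$ is generated by $(x,y,z)\mapsto(y,\epsilon^{2e_1}x,\epsilon z)$ for a primitive $2r_1$-th root of unity $\epsilon$.
\end{proof}

\begin{ex}\label{ex}
Let $k$ be as in Theorem \ref{two}.
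\begin{enumerate}[(1)]
\item
For $R=R_1\times_VR_2$ as in the proof above, $\G$ consists of the $r_1+r_2$ modules of semi-invariants.
There are two types, and they are balanced if and only if $r_1=r_2$.
So we obtain infinitely many rings of finite $\cmp$-representation type, which are not Gorenstein when $r_1\ne r_2$.
The simplest of these is a quadric cone glued to a plane along a line.
\item
The ring $k[\![x,y,z,w]\!]/(xz,xw,yw)$ is a chain of three planes.
Burban and Drozd \cite[\S11]{BD} showed that it has countable and bounded $\cm$-representation type.
Its singular locus consists of two lines, so it has infinite $\cmp$-representation type by Theorem \ref{A}(3).
\end{enumerate}
\end{ex}

We close with the case that Theorem \ref{B} leaves open.

\begin{ques}
Is every complete Cohen--Macaulay local ring of dimension at least three, with a non-isolated singularity and of finite $\cmp$-representation type, Gorenstein?
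\end{ques}

By Theorem \ref{A} and \cite{BGS}, an affirmative answer would leave only $(\A_\infty)$ and $(\D_\infty)$ in these dimensions, over an uncountable algebraically closed coefficient field of characteristic not two.

\end{document}
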